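# Values of Non-Atomic Games with Infinitely Many Measures: A Critical Dimension Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence of a value for non-atomic games that are neither differentiable nor determined by finitely many measures. Let $d_v(\varepsilon)$ be the number of non-atomic measures needed to determine a game $v$ up to $\varepsilon$. We construct a value of norm one on the games of bounded variation that are continuous at the empty and grand coalitions and satisfy $d_v(\varepsilon)=O(\varepsilon^{-\alpha})$ for some $\alpha<2/3$. This extends Neyman's existence theorem for vector measure games. We also show that no value exists when $\alpha$ is a sufficiently large constant, even if the games are required to be Lipschitz and to be uniform limits of polynomials in measures. Thus Neyman's theorem fails for countably many measures, and there is no value on $pNA'\cap BV$. Existence is governed by a finite critical exponent, which we bound but do not compute.

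## 1 Introduction

A game with a continuum of players can be complicated in two ways. The first is *lack of smoothness*: marginal contributions may jump, as they do when inputs are perfect complements. The second is *dimension*: the worth of a coalition may depend on infinitely many of its aggregate characteristics, as it does with differentiated commodities.

Each difficulty has a general solution when the other is absent. Neyman (2001) constructs a value for games determined by finitely many non-atomic measures, with no differentiability assumption. Milchtaich (1998) obtains a value for games determined by a Banach-space-valued measure, provided that the dependence is weakly continuously differentiable. Does a value still exist when both difficulties are present? In particular, is there a value on the games of bounded variation in $pNA'$, the uniform closure of the polynomials in non-atomic measures? These games have the extension to fractional coalitions on which the diagonal formula of Aumann and Shapley (1974) rests.

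This study shows that the answer depends on how fast the dimension grows with the required accuracy. Write $d_v(\varepsilon)$ for the number of measures that determine $v$ up to an error $\varepsilon$.

Our first main result is that a value exists when $d_v(\varepsilon)=O(\varepsilon^{-\alpha})$ with $\alpha<2/3$. We perturb the diagonal by Cauchy noise and take marginal contributions over a small step. The noise must be large enough to hide the step, and small enough to keep the perturbed coalition feasible. In finite dimension these demands never conflict. When the dimension grows as the step shrinks, both can be met up to the exponent $2/3$.

Our second main result is that some restriction on growth is necessary. There is a finite $\alpha$ for which no linear, symmetric, positive, and efficient operator exists. The impossibility holds for Lipschitz games in $pNA'$, and six explicit games, together with their images under automorphisms, suffice to produce it. The two results give a critical exponent $\alpha^*\in[2/3,\infty)$ that separates existence from nonexistence.

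### Related literature

The study draws on three bodies of work: constructions of values, limits on the symmetry axiom, and tools from geometric analysis.

First, Aumann and Shapley (1974) construct the value on $pNA$ and $bv'NA$, and Neyman (2002) surveys the subsequent search for larger domains. Mertens (1988) introduces Cauchy perturbations of the diagonal and obtains a value on a large space, defined by the existence of certain limits. Neyman (2001), the closest earlier work, obtains a value of norm one on the closed span of all games $f\circ\nu$ of bounded variation, where $\nu$ is a finite vector of non-atomic probability measures and $f$ is continuous at $0$ and $\nu(I)$. Edhan (2012) compares these two values, and Mertens and Neyman (2003) weaken the continuity assumption for a single measure. Averaging along the diagonal with Cauchy noise is the idea of Mertens and Neyman. Our contribution to it is a pair of estimates that let the dimension grow. The resulting domain strictly contains that of Neyman (2001). We make no claim that it contains the other spaces just mentioned.

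Second, Aumann and Shapley (1974) show that there is no value on all of $BV$. Their counterexample, the unanimity game, is discontinuous at the grand coalition. Ruckle (1982) and Monderer and Ruckle (1990) recover operators on $BV$ by weakening symmetry. We know of no published result that rules out a value for games in $pNA'$.

Third, the estimates behind the existence theorem combine the change of density of Lewis (1978), the series representation of stable laws (LePage, Woodroofe, and Zinn, 1981), and a matrix Chernoff bound (Tropp, 2012). The impossibility theorem uses a representation that is non-amenable in the sense of Bekka (1990). Its combinatorial core is a partition argument of the kind used by Burger (1991) and Shalom (1999) for relative property (T). We pass from $L^1$ to $L^2$ by a truncated form of the Mazur map, and select resolutions by an energy-increment argument of the type familiar from regularity lemmas.

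## 2 Model

### 2.1 Games and values

The player space $(I,\mathcal C)$ is an uncountable standard Borel space, and the members of $\mathcal C$ are *coalitions*. A *game* is a function $v:\mathcal C\to\mathbb R$ with $v(\emptyset)=0$. It is *monotone* if $S\subset S'$ implies $v(S)\le v(S')$. Its variation norm is
$$
\|v\|=\sup\sum_{i=1}^p|v(S_i)-v(S_{i-1})|,
$$
where the supremum is over finite chains $S_0\subset\dots\subset S_p$. The games of finite norm form the Banach space $BV$. Its finitely additive members form $FA$, and its non-atomic signed measures form $NA$.

For a Borel automorphism $\Theta$ of $I$, put $(\Theta_*v)(S)=v(\Theta S)$. A linear subspace $Q\subset BV$ is *symmetric* if it is invariant under every $\Theta_*$. A *value* on such a space is a linear map $\varphi:Q\to FA$ that is

- *symmetric*: $\varphi\Theta_*=\Theta_*\varphi$ for every $\Theta$;
- *positive*: $\varphi v$ is monotone whenever $v$ is;
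- *efficient*: $\varphi v(I)=v(I)$.

It has *norm one* if $\|\varphi v\|\le\|v\|$ for all $v\in Q$. The restriction of a value to a symmetric subspace is again a value.

The space $AC_\infty$ of *Lipschitz games* consists of the games with $|v(S)-v(S')|\le\sigma(S\triangle S')$ for some nonnegative $\sigma\in NA$. The space $pNA'$ is the closure, in the supremum norm, of the games that are polynomials in members of $NA$.

### 2.2 Dimension

Let $E$ be a finite-dimensional subspace of $NA$. Two bounded measurable functions *agree on $E$* if they have the same integral against every $\nu\in E$. Coalitions are identified with their indicators. We call $E$ *$\varepsilon$-sufficient* for $v$ if
$$
|v(S)-v(S')|\le\varepsilon\qquad\text{whenever $S$ and $S'$ agree on $E$.}
$$
Let $d_v(\varepsilon)$ be the least dimension of an $\varepsilon$-sufficient subspace. It is finite for every $\varepsilon>0$ if $v\in pNA'$.

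A game is *continuous at the endpoints* if, for every $\varepsilon>0$, there is a nonnegative $\sigma\in NA$ such that $\sigma(S)\le1$ implies $|v(S)|\le\varepsilon$ and $|v(I\setminus S)-v(I)|\le\varepsilon$. For $\alpha\ge0$, define
$$
Q_\alpha=\{v\in BV:\ v\text{ is continuous at the endpoints and }d_v(\varepsilon)=O(\varepsilon^{-\alpha})\text{ as }\varepsilon\downarrow0\}.
$$
Since $d_{v+w}(2\varepsilon)\le d_v(\varepsilon)+d_w(\varepsilon)$, each $Q_\alpha$ is a symmetric linear space. The games $f\circ\nu$ of Neyman (2001) belong to $Q_0$.

### 2.3 Ideal coalitions

An *ideal coalition* is a measurable function $h:I\to[0,1]$. The constants $t\in[0,1]$ form the *diagonal*. The extension of Aumann and Shapley (1974) adapts to our spaces as follows. All proofs are collected in Appendix A.

**Lemma 1 (Extension).** *Each $v\in Q_\alpha$ extends to a function $v^*$ on ideal coalitions. The extension is linear in $v$, satisfies $(\Theta_*v)^*(h)=v^*(h\circ\Theta^{-1})$, and has the following properties.*

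*(a) If $h$ and $h'$ agree on an $\varepsilon$-sufficient subspace, then $|v^*(h)-v^*(h')|\le\varepsilon$.*

*(b) If $h_0\le\dots\le h_p$, then $\sum_i|v^*(h_i)-v^*(h_{i-1})|\le\|v\|$.*

*(c) $v^*(h)\to0$ as $\|h\|_\infty\to0$, and $v^*(h)\to v(I)$ as $\|1-h\|_\infty\to0$.*

## 3 Slowly growing dimension

### 3.1 Existence of a value

**Theorem 1 (Existence below the exponent 2/3).** *There is a value of norm one on the closure in $BV$ of $\bigcup_{\alpha<2/3}Q_\alpha$.*

No differentiability is assumed, and continuity is required only at the endpoints. The next example shows that the theorem reaches games outside the closed span of the finite-dimensional ones.

**Example 1.** Split $I$ into blocks $A$ and $B$ carrying non-atomic probability measures $\lambda$ and $\mu$. Let $r_1,r_2,\dots$ be independent fair signs on $(A,\lambda)$, let $d\nu_k=r_k\,d\lambda$, and put
$$
v(S)=\min\Big\{|\mu(S)-\lambda(S)|,\ \sup_k k^{-2}|\nu_k(S)|\Big\}.
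$$
This game is Lipschitz and belongs to $Q_{1/2}$. The same formula gives $v^*$.

Let $w=f\circ\nu\in Q_0$ depend on finitely many measures. Some nonzero linear combination $\chi$ of the $r_k$ is annihilated by all of them. Scale it so that $\|\chi\|_\infty\le1/8$, and let $a=\sup_kk^{-2}|\nu_k(\chi)|\in(0,1/8]$. Start from the constant $1/8$ and add $a$ alternately on $B$ and on $A$, for as long as the result is at most $7/8$. This gives a chain $(h_i)$ on which $v^*$ vanishes.

On the chain $(h_i+\chi)$, the variation of $v^*$ is at least $3/2-2a>1$. Since $w^*$ takes the same values on the two chains, Lemma 1(b) gives $\|v-w\|\ge1/2$. ◆

### 3.2 Cauchy noise and the critical scale

A bounded measurable function $\chi$ defines the functional $\chi|_E:\nu\mapsto\int\chi\,d\nu$ on $E$. We give the dual space $E^*$ the norm
$$
\|x\|=\inf\{\|\chi\|_\infty:\chi|_E=x\},
$$
and call any $\chi$ with $\chi|_E=x$ a *lift* of $x$. Below, $d_{\rm TV}$ is the largest difference between the probabilities that two laws assign to an event.

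**Lemma 2 (Size and smoothness of Cauchy noise).** *Let $E\subset NA$ have dimension $n\ge1$. There is a random vector $X_E$ in $E^*$ with $\mathbb E\,e^{\mathrm iX_E(\nu)}=e^{-\|\nu\|}$ for all $\nu\in E$. It satisfies the following.*

*(a) $\mathbb P(\|X_E\|>r)\le2n/r$ for every $r>0$.*

*(b) For every $z\in E^*$ and every integer $m\ge1$,*
$$
d_{\rm TV}(X_E+z,X_E)\le\|z\|\sqrt m+ne^{-m/(8n)}.
$$

The law of $X_E$ refers to no base measure on $I$, which is what makes the construction symmetric. The value of $S$ will be a generalized limit, as $\delta\downarrow0$, of suitably truncated expressions of the form
$$
\frac1\delta\,\mathbb E\int\big[v^*(t+\tau\chi+\delta1_S)-v^*(t+\tau\chi)\big]\,dt ,
$$
where $\chi$ lifts $X_E$ and $E$ is $o(\delta)$-sufficient.

The two parts of the lemma constrain the noise level $\tau$ from opposite sides. By part (a), $t+\tau\chi$ is usually an ideal coalition if $\tau n\ll1$. By part (b), a shift of size $\delta$ is undetectable if $\delta\sqrt n\ll\tau$, up to a logarithm, and this makes the limit additive in $S$. Both conditions hold when $\tau=\delta^{2/3}$ and $n$ grows like a power of $1/\delta$ below $2/3$.

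## 4 Rapidly growing dimension

### 4.1 Nonexistence of a value

**Theorem 2 (Nonexistence at a finite exponent).** *There is a finite $\alpha$ such that there is no value on $Q_\alpha\cap AC_\infty\cap pNA'$. One may take $\alpha=4\cdot10^{12}$.*

The constant has not been optimized. What matters is that polynomial growth already excludes a value.

**Corollary 1 (The critical exponent).**

*(a) There is $\alpha^*\in[2/3,\infty)$ such that $Q_\alpha$ has a value for every $\alpha<\alpha^*$ and for no $\alpha>\alpha^*$.*

*(b) There is no value on $pNA'\cap AC_\infty$ or on $pNA'\cap BV$.*

*(c) There is no value on the space of games $f\circ\nu\in BV$, where $\nu$ is a non-atomic $\ell^1$-valued measure of bounded variation and $f$ is continuous on the closure of its range.*

Part (c) shows that Neyman's theorem does not extend to countably many measures, even when $f$ is continuous everywhere. It also shows that differentiability in Milchtaich's theorem cannot be replaced by continuity and bounded variation.

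### 4.2 What symmetry forces

Let $M=\mathbb F_2[z]^2$ be the additive group of pairs of polynomials over the field with two elements. Let $A$ be its compact dual group, with Haar probability $\lambda$ and characters $e_m:A\to\{\pm1\}$, $m\in M$. Let $B=[0,1]$ carry Lebesgue measure $\mu$. By the Borel isomorphism theorem, we may take $I$ to be the disjoint union of $A$ and $B$.

Split $A$ into halves $A_1,A_2$ according to the sign of $e_{(1,0)}$. We describe a coalition $S$ by
$$
f=1_{S\cap A},\qquad y=\mu(S),\qquad x_i(f)=2\int_{A_i}f\,d\lambda\quad(i=1,2).
$$
Write $\lambda(f)=\int f\,d\lambda=(x_1+x_2)/2$. The *median game* is $v_0(S)=\operatorname{median}(x_1,x_2,y)$.

**Lemma 3 (Forced payoffs).** *Every value on a space containing $\lambda$, $\mu$, and $v_0$ satisfies*
$$
\varphi\lambda(B)=0,\qquad\varphi\mu(B)=1,\qquad\varphi v_0(B)=1/3.
$$

Block $B$ contributes to $v_0$ only when $y$ lies between $x_1$ and $x_2$. Informally, a value must therefore give weight $1/3$ to configurations in which $f$ is far from constant compared with the gap $|y-\lambda(f)|$. We show next that no such weighting can be symmetric.

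### 4.3 A paradox at every scale

Consider the following three involutions of $M$:
$$
\gamma_1(p,q)=(p+zq,\,q),\qquad\gamma_2(p,q)=(p,\,q+zp),\qquad\gamma_3(p,q)=(p+q,\,q).
$$
They induce $\lambda$-preserving involutions $g_i$ of $A$ with $e_m\circ g_i=e_{\gamma_im}$. We let $g_i$ act on $A\times A$ coordinatewise.

**Lemma 4 (A paradoxical inequality).** *There are functions $\pi_1,\pi_2,\pi_3$ from the unit ball of $L^2(A\times A)$ to $[0,2]$, each $4$-Lipschitz, such that every $\xi$ of mean zero and norm one satisfies*
$$
\sum_{i=1}^3\big[\pi_i(\xi\circ g_i)-\pi_i(\xi)\big]\ge1 .
$$

A game in $pNA'$ sees $f$ only at finite resolution, and the $g_i$ do not preserve any finite resolution. The lemma can therefore be applied only where a slight refinement changes the picture little. Cauchy noise has no such resolutions, because it keeps concentrating on smaller sets. A coalition must have them, because $0\le f\le1$.

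The next lemma makes this quantitative. On a probability space, for $w\in L^1$ and $\ell\ge1$, define
$$
\psi_\ell(a)=\frac{a}{\sqrt{|a|+\ell}},\qquad N_\ell(w)=\mathbb E\,\psi_\ell(w)^2,\qquad \ell(w)=\min\{\ell\ge1:N_\ell(w)\le1\}.
$$
The minimum exists because $N_\ell(w)$ decreases continuously to zero in $\ell$. Put
$$
U(w)=\psi_{\ell(w)}(w),\qquad\Psi(w)=\int_1^\infty\min\{1,N_k(w)\}\,\frac{dk}k .
$$
The map $U$ is odd and commutes with measure-preserving transformations.

**Lemma 5 (Stable normalization).**

*(a) $\|U(w)\|_2\le1$, with equality if $\|w\|_1\ge2$.*

*(b) $\|U(w)-U(w')\|_2^4\le288\,\|w-w'\|_1$.*

*(c) If $|w|\le R$ with $R\ge1$, then $0\le\Psi(w)\le1+2\log R$. If, in addition, $w'$ is a conditional expectation of $w$, then*
$$
\|U(w)-U(w')\|_2^4\le288\,\big(\Psi(w)-\Psi(w')\big).
$$

A deviation of size $\tau$, rescaled to size one, is bounded by $R=1/\tau$. By part (c), its normalization changes appreciably under only $O(\log(1/\tau))$ refinements. Each refinement multiplies the number of measures by four, so polynomially many measures suffice. Combining all scales gives the required games.

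**Proposition 1 (Test games).** *There are functions $V_1,V_2,V_3$ of a measurable $f:A\to[0,1]$ and a number $y\in[0,1]$, Lipschitz for the distance $\|f-f'\|_1+|y-y'|$, with the following properties.*

*(a) Each $v_i(S)=V_i(1_{S\cap A},\mu(S))$ is a game in $Q_\alpha\cap AC_\infty\cap pNA'$, where $\alpha=4\cdot10^{12}$.*

*(b) For every $f$ and almost every $y$,*
$$
\frac{\partial}{\partial y}\sum_{i=1}^3\big[V_i(f\circ g_i,y)-V_i(f,y)\big]\ \ge\ \frac34\,\mathbf 1\{y\text{ is strictly between }x_1(f)\text{ and }x_2(f)\}-\frac18 .
$$

Symmetry gives $B$ nothing in the game on the left of this inequality. Positivity and Lemma 3 give it at least $\frac34\cdot\frac13-\frac18>0$. This is the contradiction behind Theorem 2.

## 5 Concluding remarks

This study showed that, without differentiability, the existence of a value depends on the rate at which a game can be described by finitely many measures. Slow polynomial growth is compatible with the Aumann–Shapley axioms, and fast polynomial growth is not.

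The impossibility uses little symmetry. Apart from the step showing that null players receive nothing, its proof involves only automorphisms that preserve $\frac23\lambda+\frac13\mu$. It therefore persists for measure-based values (Hart, 1980) with this base measure, provided that the null-player property is imposed.

Two limitations remain. First, we have not determined $\alpha^*$. The exponent $2/3$ is where the two constraints of Section 3.2 meet, but we have not proved that every construction must fail there. Second, the value in Theorem 1 is defined through an ultrafilter, and we make no claim of uniqueness.

## Appendix A: Proofs

**Preliminaries.** We use four published results.

1. *Purification* (Dvoretzky, Wald, and Wolfowitz, 1951). If ideal coalitions $h_1,\dots,h_p$ sum to $1$ and $E\subset NA$ is finite-dimensional, there is a measurable partition $S_1,\dots,S_p$ of $I$ such that each $S_i$ agrees with $h_i$ on $E$.

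2. *Change of density* (Lewis, 1978, for $p=1$). If $E\subset NA$ has dimension $n$, there are a probability measure $P$ and a measurable $u:I\to\mathbb R^n$ such that
$$
|u|=\sqrt n,\qquad\int uu^\top dP=\mathrm{Id},\qquad E=\{\langle\xi,u\rangle\,dP:\xi\in\mathbb R^n\}.
$$
Here $|\cdot|$ is the Euclidean norm.

3. *Matrix Chernoff bound* (Tropp, 2012, Theorem 1.1). Let $Y_1,\dots,Y_m$ be independent positive semidefinite $n\times n$ matrices with mean $\mathrm{Id}$ and operator norm at most $n$. The least eigenvalue of $\sum_jY_j$ is at most $m/2$ with probability at most $ne^{-m/(8n)}$.

4. *Isomorphism theorems* (Kechris, 1995, Theorems 15.6 and 17.41). Any two uncountable standard Borel spaces are Borel isomorphic. If both carry non-atomic probability measures, the isomorphism can be chosen measure preserving.

### Proof of Lemma 1

Fix $h$. For each finite-dimensional $E$, purification gives a coalition $S_E$ that agrees with $h$ on $E$. Order the subspaces by inclusion. If $E'$ and $E''$ contain an $\varepsilon$-sufficient subspace, then $|v(S_{E'})-v(S_{E''})|\le\varepsilon$, whatever choices were made. The net $v(S_E)$ thus has a limit $v^*(h)$ that is independent of these choices.

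Linearity, the rule for $\Theta_*$, the identity $v^*(1_S)=v(S)$, and part (a) follow from this definition. For part (b), purify $h_0,h_1-h_0,\dots,1-h_p$. This gives a chain of coalitions that agrees with $(h_i)$ on $E$, and we pass to the limit in $E$. For part (c), take subspaces that contain the measure $\sigma$ from the definition of continuity at the endpoints. ∎

### Proof of Lemma 2

Take $P$ and $u$ from the change of density. Identify $E^*$ with $\mathbb R^n$ so that $x$ assigns $\langle\xi,x\rangle$ to the measure $\langle\xi,u\rangle\,dP$. Then $\chi|_E=\int\chi u\,dP$, whose Euclidean norm is at most $\|\chi\|_\infty$ by Bessel's inequality. Conversely, $\langle x,u\rangle$ is a lift of $x$. Therefore
$$
|x|\le\|x\|\le\sqrt n\,|x|.\tag{1}
$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit Poisson process, and let $\omega_1,\omega_2,\dots$ be independent draws from $P$, independent of the $\Gamma_j$. Put $c=\sqrt{2/\pi}$ and $s_j=c/\Gamma_j$. The pairs $(s_j,\omega_j)$ form a Poisson process with intensity $cs^{-2}ds\otimes P$. Conditionally on these pairs, let $X_E$ be centered Gaussian with covariance
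$$
\Sigma=\sum_js_j^2\,u(\omega_j)u(\omega_j)^\top .
$$
The series converges almost surely, since its trace is $n\sum_js_j^2$. The Laplace functional of the Poisson process and the identity $\int_0^\infty(1-e^{-a^2s^2/2})s^{-2}ds=|a|/c$ give
$$
\mathbb E\,e^{\mathrm i\langle\xi,X_E\rangle}=\exp\Big(-\int|\langle\xi,u\rangle|\,dP\Big),
$$
as required.

**Part (a).** For $a>0$, the probability that some $s_j$ exceeds $a$ is at most $c/a$, and $\mathbb E\sum_{s_j\le a}s_j^2=ca$. By (1) and Chebyshev's inequality,
$$
\mathbb P(\|X_E\|>r)\le\mathbb P(|X_E|>r/\sqrt n)\le\frac ca+\frac{n^2ca}{r^2}.
$$
Take $a=r/n$ and use $c<1$.

**Part (b).** By the matrix Chernoff bound, outside an event of probability at most $ne^{-m/(8n)}$,
$$
\Sigma\succeq s_m^2\sum_{j\le m}u(\omega_j)u(\omega_j)^\top\succeq\frac{ms_m^2}2\,\mathrm{Id}.
$$
In that case, the total variation distance between $N(z,\Sigma)$ and $N(0,\Sigma)$ is at most
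$$
\frac{|\Sigma^{-1/2}z|}{\sqrt{2\pi}}\le\frac{|z|\,\Gamma_m}{\sqrt{2m}}.
$$
Average over the Poisson points and use $\mathbb E\Gamma_m=m$ and (1). ∎

### Proof of Theorem 1

Let $\delta$ tend to zero along the sequence $2^{-k}$, and set
$$
\tau=\delta^{2/3},\qquad\kappa=1/\log(1/\delta).
$$
We take $\delta$ small enough that $4\delta<\kappa<1/4$. Fix $v\in Q_\alpha$ with $\alpha<2/3$.

**Averaging along the diagonal.** For $\|\chi\|_\infty<\kappa$, define
$$
J(\chi)=\int_\kappa^{1-\kappa}v^*(t+\chi)\,dt .
$$
The integrand has bounded variation in $t$ by Lemma 1(b). Suppose that $s>0$, that $\|\chi\|_\infty<\kappa-s$, and that $h_0\le\dots\le h_p$ are ideal coalitions. Then
$$
\sum_{i=1}^p|J(\chi+sh_i)-J(\chi+sh_{i-1})|\le s\|v\|.\tag{2}
$$
To see this, write $t=t_0+js$ with $t_0\in[\kappa,\kappa+s)$. For fixed $t_0$, the functions $t_0+js+\chi+sh_i$ with $t_0+js\le1-\kappa$ form a chain when ordered lexicographically in $(j,i)$. Apply Lemma 1(b) and integrate over $t_0$.

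If $\|\chi'-\chi\|_\infty\le s$ and $s$ is small, we can use (2) with step $2s$ to compare both $\chi$ and $\chi'$ with $\chi-s$. This gives $|J(\chi')-J(\chi)|\le4s\|v\|$, so $J$ is continuous.

**Definition of the operator.** Call a family $E=E_\delta$ of nonzero subspaces *admissible* for $v$ if it is $\varepsilon$-sufficient for some $\varepsilon=\varepsilon_\delta=o(\delta)$ and its dimension is $n=O(\delta^{-\beta})$ for some $\beta<2/3$. Such a family exists, as we see by taking $\varepsilon=\delta\kappa$. Lemma 2, with $m=\lceil n\log^2(1/\delta)\rceil$, gives
$$
\mathbb P(\|\tau X_E\|\ge\kappa/4)\to0,\qquad\sup_{T\in\mathcal C}d_{\rm TV}(\tau X_E+\delta1_T|_E,\ \tau X_E)\to0 .\tag{3}
$$
Indeed, $n\tau/\kappa\to0$, $\delta^{1/3}\sqrt m\to0$, and $ne^{-m/(8n)}\to0$.

For $x\in E^*$ with $\|x\|<\kappa$, let
$$
F(x)=\sup\{J(\chi):\chi|_E=x,\ \|\chi\|_\infty<\kappa\}.
$$
Nearby points have nearby lifts and $J$ is continuous, so $F$ is lower semicontinuous and hence Borel. By Lemma 1(a), $|F(\chi|_E)-J(\chi)|\le\varepsilon$ whenever $\|\chi\|_\infty<\kappa$. Put
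$$
G(x;S)=\frac{F(x+\delta1_S|_E)-F(x)}\delta\quad\text{if }\|x\|<\kappa/2,
$$
and $G(x;S)=0$ otherwise. For every $\chi$ with $\|\chi\|_\infty<\kappa/2$,
$$
\Big|G(\chi|_E;S)-\frac{J(\chi+\delta1_S)-J(\chi)}\delta\Big|\le\frac{2\varepsilon}\delta=o(1).\tag{4}
$$
In particular, (2) gives $|G|\le\|v\|+o(1)$ uniformly. Fix a free ultrafilter $\mathcal U$ on the sequence of values of $\delta$, and define
$$
\varphi v(S)=\lim_{\mathcal U}\ \mathbb E\,G(\tau X_E;S).
$$

**Consistency and linearity.** Suppose first that $E\subset E'$ are both admissible. The restriction of $X_{E'}$ to $E$ has the law of $X_E$, since the characteristic functions agree. With probability tending to one, $\tau X_{E'}$ has a lift of norm less than $\kappa/2$, and this function also lifts the restriction. By (4), the two expectations differ by $o(1)$.

Two arbitrary admissible families can be compared through their sum, so $\varphi v$ does not depend on the family. Given two games, choose a family admissible for both. Since $J$ is linear in the game, (3) and (4) show that $\varphi$ is linear.

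**Additivity and norm.** For disjoint $S,T$ and $\|x\|<\kappa/4$,
$$
G(x;S\cup T)=G(x;T)+G(x+\delta1_T|_E;S).
$$
Take expectations at $x=\tau X_E$. Since $G$ is uniformly bounded, (3) yields $\varphi v(S\cup T)=\varphi v(T)+\varphi v(S)$.

Now let $S_1,\dots,S_p$ partition $I$, and put $T_i=S_1\cup\dots\cup S_{i-1}$. By (3),
$$
\mathbb E\,G(\tau X_E;S_i)=\mathbb E\,G(\tau X_E+\delta1_{T_i}|_E;S_i)+o(1).
$$
For $\|x\|<\kappa/4$, inequalities (2) and (4) give
$$
\sum_i|G(x+\delta1_{T_i}|_E;S_i)|\le\|v\|+2p\varepsilon/\delta .
$$
Hence $\sum_i|\varphi v(S_i)|\le\|v\|$. Thus $\varphi v\in FA$ and $\|\varphi v\|\le\|v\|$.

**Efficiency.** For $\|\chi\|_\infty<\kappa/2$,
$$
\frac{J(\chi+\delta)-J(\chi)}\delta=\frac1\delta\int_{1-\kappa}^{1-\kappa+\delta}v^*(t+\chi)\,dt-\frac1\delta\int_\kappa^{\kappa+\delta}v^*(t+\chi)\,dt .
$$
By Lemma 1(c), this tends to $v(I)$ uniformly in $\chi$. Together with (3) and (4), this gives $\varphi v(I)=v(I)$.

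**Symmetry.** The map $\Theta_*$ is a linear isometry of $NA$, and $\Theta_*E$ is admissible for $\Theta_*v$. Its adjoint identifies $(\Theta_*E)^*$ with $E^*$. This identification preserves the norm and the Cauchy law, and it carries a lift $\chi$ to $\chi\circ\Theta^{-1}$. By Lemma 1, the expectation defining $\varphi(\Theta_*v)(S)$ equals the one defining $\varphi v(\Theta S)$, for every $\delta$.

**Closure and positivity.** Since $\varphi$ has norm one and $FA$ is complete, $\varphi$ extends to the closure of its domain. The extension is linear, symmetric, efficient, and of norm one. If $v$ is monotone, then
$$
\|\varphi v\|\le\|v\|=v(I)=\varphi v(I),
$$
which forces $\varphi v$ to be nonnegative. ∎

### Proof of Lemma 3

Partition $B$ into three uncountable Borel sets $B_1,B_2,B_3$. There is an automorphism that is the identity on $A$, maps $B_1$ onto $B_1\cup B_2$, and maps $B_2\cup B_3$ onto $B_3$. It leaves the game $\lambda$ unchanged. Thus $\varphi\lambda(B_1)=\varphi\lambda(B_1\cup B_2)$, so $\varphi\lambda(B_2)=0$. The same argument applies to the other two sets, so $\varphi\lambda(B)=0$. Likewise $\varphi\mu(A)=0$, and efficiency gives $\varphi\mu(B)=1$.

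The probability spaces $(A_1,2\lambda)$, $(A_2,2\lambda)$, and $(B,\mu)$ are isomorphic. Exchanging two of them by an isomorphism leaves $v_0$ unchanged. The three blocks therefore receive equal shares of $v_0(I)=1$. ∎

### Proof of Lemma 4

Use the convention $\deg0=-\infty$. Give a nonzero pair $(p,q)\in M$ type 1 if $\deg p>\deg q$, type 2 if $\deg p<\deg q$, and type 3 if the degrees are equal. Comparing degrees shows that

- $\gamma_1$ sends types 2 and 3 to type 1;
- $\gamma_2$ sends types 1 and 3 to type 2;
- $\gamma_3$ sends type 2 to type 3.

The characters $e_m(a)e_{m'}(a')$ form an orthonormal basis of $L^2(A\times A)$. Give a nonconstant character the type of $m$ if $m\ne0$, and the type of $m'$ otherwise. Let $b_i(\xi)$ be the squared norm of the projection of $\xi$ on the characters of type $i$. Composition with $g_i$ permutes the basis according to $\gamma_i$, so
$$
b_1(\xi\circ g_1)\ge b_2(\xi)+b_3(\xi),\qquad b_2(\xi\circ g_2)\ge b_1(\xi)+b_3(\xi),\qquad b_3(\xi\circ g_3)\ge b_2(\xi).
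$$
Set $\pi_1=b_1$, $\pi_2=2b_2$, and $\pi_3=2b_3$. The sum in the lemma is at least
$$
(b_2+b_3-b_1)+2(b_1+b_3-b_2)+2(b_2-b_3)=b_1+b_2+b_3,
$$
evaluated at $\xi$. This equals one when $\xi$ has mean zero and norm one. On the unit ball, each $b_i$ takes values in $[0,1]$ and is $2$-Lipschitz. ∎

### Proof of Lemma 5

**Part (a).** The inequality holds by definition, and it is an equality when $\ell(w)>1$. The function $a\mapsto a^2/(|a|+k)$ is convex and increases with $|a|$. If $\|w\|_1\ge2$, Jensen's inequality gives $N_1(w)\ge4/3$, and hence $\ell(w)>1$.

**A common estimate.** Suppose that $\ell=\ell(w)\ge\ell'=\ell(w')$, and put $e=\|\psi_\ell(w)-\psi_\ell(w')\|_2$. Both functions in this difference have norm at most one, so $e\le2$.

If $\ell>\ell'$, then $N_\ell(w)=1$. Moreover, $\psi_{\ell'}(w')$ has the same sign as $\psi_\ell(w')$ and at least the same modulus. Consequently,
$$
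\|\psi_{\ell'}(w')-\psi_\ell(w')\|_2^2\le N_{\ell'}(w')-N_\ell(w')\le N_\ell(w)-N_\ell(w')\le2e .
$$
If $\ell=\ell'$, the left side is zero. In both cases, $\|U(w)-U(w')\|_2\le e+\sqrt{2e}\le2\sqrt{2e}$.

For real $a,b$ with $|a|\ge|b|$,
$$
|\psi_\ell(a)-\psi_\ell(b)|\le\frac{|a-b|}{\sqrt{|a|+\ell}}+|b|\Big(\frac1{\sqrt{|b|+\ell}}-\frac1{\sqrt{|a|+\ell}}\Big)\le\frac32\,\frac{|a-b|}{\sqrt{|a|+\ell}} .
$$
Combining these bounds gives
$$
\|U(w)-U(w')\|_2^4\le64e^2\le144\,\mathbb E\,\frac{(w-w')^2}{\max\{|w|,|w'|\}+\ell}.\tag{5}
$$

**Part (b).** The statement is symmetric in $w$ and $w'$, so we may assume $\ell(w)\ge\ell(w')$. The integrand in (5) is at most $2|w-w'|$.

**Part (c).** The bound on $\Psi$ follows from $N_k(w)\le R^2/k$. If $w'$ is a conditional expectation of $w$, Jensen's inequality gives $N_k(w')\le N_k(w)$ for all $k$. Thus $\ell=\ell(w)\ge\ell(w')$, and both $N_k(w)$ and $N_k(w')$ are at most one for $k\ge\ell$. It follows that
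$$
\Psi(w)-\Psi(w')\ge\int_\ell^\infty\big(N_k(w)-N_k(w')\big)\frac{dk}k=\mathbb E\,\Phi(w)-\mathbb E\,\Phi(w'),
$$
where $\Phi(a)=|a|\log(1+|a|/\ell)$. We have $\Phi''(a)\ge1/(|a|+\ell)$, so
$$
\Phi(w)-\Phi(w')-\Phi'(w')(w-w')\ge\frac{(w-w')^2}{2(\max\{|w|,|w'|\}+\ell)}.
$$
The term $\Phi'(w')(w-w')$ has expectation zero. Substitution in (5) completes the proof. ∎

### Proof of Proposition 1

**Resolutions.** Let $M_n\subset M$ consist of the pairs whose entries have degree less than $n$. The characters indexed by $M_n$ generate an algebra $\mathcal F_n$ with $4^n$ atoms. Let $\mathcal F_n^i$ be the algebra generated by the characters indexed by $\gamma_iM_n$. Since $\gamma_i$ is an involution and $\gamma_iM_n\subset M_{n+1}$,
$$
\mathcal F_{n-1}\subset\mathcal F_n^i\subset\mathcal F_{n+1}\qquad(n\ge1).\tag{6}
$$

For $f:A\to[0,1]$, define functions on $A\times A$ by
$$
Df(a,a')=f(a)-f(a'),\qquad D_nf=\mathbb E[Df\mid\mathcal F_n\otimes\mathcal F_n].
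$$
The function $D_nf$ is antisymmetric, bounded by one, and determined by the integrals of $f$ over the atoms of $\mathcal F_n$. The norms $\|D_nf\|_1$ are nondecreasing in $n$, and $\|D_nf-D_nf'\|_1\le2\|f-f'\|_1$. Expansion in characters shows that
$$
D_n(f\circ g_i)=\mathbb E[Df\mid\mathcal F_n^i\otimes\mathcal F_n^i]\circ g_i.\tag{7}
$$

**The scale of a coalition.** Define
$$
\rho(f)=\sup_{n\ge1}2^{-(n-1)/100}\|D_nf\|_1\in[0,1].
$$
This function is $2$-Lipschitz in $f$. Conditioning $D_1f$ on the four sets $A_i\times A_{i'}$ gives
$$
\rho(f)\ge\|D_1f\|_1\ge|x_1(f)-x_2(f)|/2.\tag{8}
$$
By (6) and (7), $\|D_n(f\circ g_i)\|_1\le\|D_{n+1}f\|_1$. Since $g_i$ is an involution, it follows that
$$
2^{-1/100}\rho(f)\le\rho(f\circ g_i)\le2^{1/100}\rho(f).\tag{9}
$$

**The paradox at one scale.** By Lemmas 4 and 5(b), $\pi_i\circ U$ is bounded and uniformly continuous on $L^1(A\times A)$. For sufficiently large $K$, the function
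$$
H_i(w)=\inf_{w'}\big\{\pi_i(U(w'))+K\|w-w'\|_1\big\}
$$
is therefore within $1/60$ of $\pi_i\circ U$ everywhere. It is $K$-Lipschitz and takes values in $[0,2]$.

Set $L=10^{12}$. For each integer $j\ge0$, let $W_j$ be the set of integers $n$ with $L(j+2)<n\le2L(j+2)$, and put
$$
p_{ij}(f)=\frac1{|W_j|}\sum_{n\in W_j}H_i(2^{j+2}D_nf).
$$
We claim that
$$
\rho(f)>2^{-j-1}\quad\Longrightarrow\quad\sum_{i=1}^3\big[p_{ij}(f\circ g_i)-p_{ij}(f)\big]\ge\frac34.\tag{10}
$$

Suppose that $\rho(f)>2^{-j-1}$, and write
$$
w_n=2^{j+2}D_nf,\qquad w_n^i=2^{j+2}\,\mathbb E[Df\mid\mathcal F^i_n\otimes\mathcal F^i_n].
$$
Some $n_0\le100(j+1)$ satisfies $\|D_{n_0}f\|_1>2^{-j-1}$. Hence $\|w_n\|_1\ge2$ for all $n\in W_j$. By Lemma 5(a), $U(w_n)$ has norm one. It is antisymmetric and so has mean zero. Lemma 4 thus applies to $U(w_n)$.

By (6), both $w_n$ and $w_n^i$ are conditional expectations of $w_{n+1}$, and $w_{n-1}$ is a conditional expectation of each. Lemma 5(c) gives
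$$
\|U(w_n^i)-U(w_n)\|_2\le2(288\Delta_n)^{1/4},\qquad\Delta_n=\Psi(w_{n+1})-\Psi(w_{n-1})\ge0 .
$$
Using (7), the identity $U(w_n^i\circ g_i)=U(w_n^i)\circ g_i$, and the Lipschitz bound in Lemma 4, we obtain
$$
\sum_{i=1}^3\big[H_i(2^{j+2}D_n(f\circ g_i))-H_i(w_n)\big]\ge1-\frac6{60}-24(288\Delta_n)^{1/4}.
$$
Since $|w_n|\le2^{j+2}$, telescoping and Lemma 5(c) give
$$
\sum_{n\in W_j}\Delta_n\le2\big(1+2(j+2)\log2\big)\le4(j+2).
$$
The mean of $\Delta_n$ over $W_j$ is therefore at most $4/L$. By concavity of the fourth root, the sum in (10) is at least $9/10-24(1152/L)^{1/4}>3/4$. This proves the claim.

**The games.** For $j\ge0$ and $r\in(0,1]$, let
$$
\beta_j(r)=\max\{0,\ 1-|j+\log_2r|\},
$$
and set $\beta_j(0)=0$. For $r>0$ these weights sum to one, and at most two are nonzero. Also, $\beta_j(r)>0$ only if $2^{-j-1}<r<2^{1-j}$. Each $\beta_j$ is $2^{j+2}$-Lipschitz, and
$$
\sum_j|\beta_j(r)-\beta_j(r')|\le2|\log_2(r/r')|\qquad(r,r'>0).\tag{11}
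$$
Let $[s]_j$ be the point of $[-2^{1-j},2^{1-j}]$ nearest to $s$, and define
$$
V_i(f,y)=\sum_{j\ge0}\beta_j(\rho(f))\,p_{ij}(f)\,[y-\lambda(f)]_j .
$$

In the $j$th term, the first two factors are bounded by $1$ and $2$ and have Lipschitz constants at most $2^{j+3}$ and $2^{j+3}K$. The last factor is $1$-Lipschitz and bounded by $2^{1-j}$. The term therefore has Lipschitz constant at most $34+16K$, independently of $j$. At any two points, at most four terms in total are nonzero. Thus $V_i$ is Lipschitz.

**Part (a).** Since $V_i(0,0)=0$, the function $v_i$ is a game, and it belongs to $AC_\infty$. In particular, it has bounded variation and is continuous at the endpoints.

Fix an integer $j_0\ge0$. The terms with $j>j_0$ sum to at most $2^{1-j_0}$ in absolute value. For $j\le j_0$, the weight $\beta_j(\rho(f))$ depends only on $\max\{\rho(f),2^{-j_0-1}\}$. Indices $n>100(j_0+1)$ in the definition of $\rho$ do not affect this maximum.

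The sum over $j\le j_0$ is consequently a continuous function of $y$ and of the integrals of $f$ over the atoms of $\mathcal F_{2L(j_0+2)}$. The Stone–Weierstrass theorem gives $v_i\in pNA'$. Moreover,
$$
d_{v_i}(2^{2-j_0})\le4^{2L(j_0+2)}+1,
$$
so $d_{v_i}(\varepsilon)=O(\varepsilon^{-4L})$.

**Part (b).** Fix $f$ and write $s=y-\lambda(f)$. Composition with $g_i$ preserves $\lambda(f)$. If $\rho(f)=0$, the derivative in question is zero by (9), and $x_1=x_2$ by (8), so the inequality holds.

Otherwise, for almost every $y$ the derivative equals
$$
\sum_j\mathbf 1\{|s|<2^{1-j}\}\sum_{i=1}^3\Big[\beta_j(\rho(f\circ g_i))\,p_{ij}(f\circ g_i)-\beta_j(\rho(f))\,p_{ij}(f)\Big].
$$
Replace each $\beta_j(\rho(f\circ g_i))$ by $\beta_j(\rho(f))$. By (9), (11), and $0\le p_{ij}\le2$, this changes the expression by at most $3\cdot2\cdot2/100<1/8$.

Whenever $\beta_j(\rho(f))>0$, claim (10) applies and $2^{1-j}>\rho(f)$. The derivative is therefore at least
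$$
\frac34\,\mathbf 1\{|s|<\rho(f)\}-\frac18 .
$$
If $y$ is strictly between $x_1$ and $x_2$, then $|s|<|x_1-x_2|/2\le\rho(f)$ by (8). ∎

### Proof of Theorem 2

We prove that there is no value on any symmetric linear space containing the six games
$$
\lambda,\quad\mu,\quad v_0,\quad v_1,\quad v_2,\quad v_3 .
$$
By Proposition 1(a), the space in the theorem is one of these. Suppose that $\varphi$ is a value on such a space.

Let $\Theta_i$ equal $g_i$ on $A$ and the identity on $B$. Since $g_i$ is an involution, $(\Theta_{i*}v_i)(S)=V_i(f\circ g_i,y)$ for $f=1_{S\cap A}$ and $y=\mu(S)$. Consider the game
$$
w=\sum_{i=1}^3(\Theta_{i*}v_i-v_i)-\frac34\,v_0+\frac18\,\mu .
$$
It is a Lipschitz function of $(f,y)$. The derivative of the median in $y$ is, almost everywhere, the indicator that $y$ is strictly between $x_1$ and $x_2$. By Proposition 1(b), $w$ is nondecreasing in $y$ for every $f$.

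Let $C$ be a Lipschitz constant of $w$ with respect to $\|f-f'\|_1$. Then $w+C\lambda$ is nondecreasing in both $f$ and $y$, so it is a monotone game. Positivity requires $\varphi(w+C\lambda)(B)\ge0$.

On the other hand, $\Theta_iB=B$, so symmetry gives $\varphi(\Theta_{i*}v_i-v_i)(B)=0$ for each $i$. By Lemma 3,
$$
\varphi(w+C\lambda)(B)=-\frac34\cdot\frac13+\frac18=-\frac18 .
$$
This is a contradiction. ∎

### Proof of Corollary 1

**Part (a).** The spaces $Q_\alpha$ increase with $\alpha$, and values restrict to symmetric subspaces. Let $\alpha^*$ be the supremum of the exponents for which a value exists. Theorems 1 and 2 give $2/3\le\alpha^*\le4\cdot10^{12}$.

**Part (b).** Both spaces are symmetric and contain the space in Theorem 2.

**Part (c).** The space is linear and symmetric, so it suffices to show that it contains the six games above. Enumerate $\mu$ and the restrictions of $\lambda$ to the atoms of all the $\mathcal F_n$ as $\nu_1,\nu_2,\dots$, and set $\nu=(2^{-k}\nu_k)_k$. This is a non-atomic $\ell^1$-valued measure of bounded variation. By the proof of Proposition 1(a), each of the six games is a uniform limit of continuous functions of finitely many coordinates of $\nu$. Each therefore has the form $f\circ\nu$, with $f$ continuous on the closure of the range of $\nu$. ∎
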